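\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Nat{\mathbb N}
\newcommand\Rp{\mathbb R_{\geq0}}
\newcommand\Pc{\mathsf P}
\newcommand\Base[1]{\mathsf e_{#1}}
\newcommand\Sem[1]{\llbracket #1\rrbracket}
\newcommand\Norm[1]{\|#1\|}
\newcommand\Pair[2]{\langle #1,#2\rangle}
\newcommand\Num[1]{\underline{#1}}
\newcommand\Coin{\mathsf{coin}}
\newcommand\Succ{\mathsf{succ}}
\newcommand\Pred{\mathsf{pred}}
\newcommand\If{\mathsf{if}}
\newcommand\Let{\mathsf{let}}
\newcommand\Fix{\mathsf{fix}}
\newcommand\Strip{\mathsf{strip}}
\newcommand\Spy{\mathsf{sp}}
\newcommand\Last{\mathsf{end}}
\newcommand\Len{\mathsf{len}}
\newcommand\Path{\mathsf{Path}}
\newcommand\Run{\mathsf{Run}}
\newcommand\Conv[1]{\mathbb P(#1{\downarrow})}
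\newcommand\One{\mathbf 1}
\newcommand\PPCF{\mathsf{pPCF}}
\newcommand\Dist{\mathsf d}
\newcommand\Dtame{\mathsf d^{\langle p\rangle}_{\mathsf{obs}}}
\newcommand\Dlin{\mathsf d_{\mathsf{lin}}}

\begin{document}

\title[Time and distances by monotonicity]{Expected time and distances in probabilistic coherence spaces, by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ehrhard proved that the expected number of uses of a subterm of a probabilistic PCF program can be computed by differentiating a denotation in probabilistic coherence spaces. We give a short proof, with no intermediate language and no auxiliary machine. Unfolding the denotation along the execution leaves a remainder which is monotone in the variables of differentiation, and ordinary adequacy makes it tend to $0$ at their largest value. We also obtain his Lipschitz and distance theorems without differentials, and prove the syntactic strengthening of the latter that he conjectured.
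\end{abstract}

\maketitle

\section*{Introduction}

Execution time has been recovered from denotational semantics in several ways. Three are close to the subject of this paper.
\begin{itemize}
\item For deterministic terms, de~Carvalho~\cite{dC18} reads the number of steps of a Krivine machine from the \emph{relational model}.
\item The \emph{weighted relational models} of Laird, Manzonetto, McCusker and Pagani~\cite{LMMP13} come with an adequacy theorem for PCF extended with scalars from a continuous semiring, which can be used to count steps. Dal~Lago, Fiorillo and Pistone~\cite{DFP26} use these models to attach to a probabilistic recursion scheme a generating function whose derivative gives the expected time. On this route, adequacy has to be established for the weighted language itself.
\item In \emph{probabilistic coherence spaces}, Ehrhard~\cite{Ehr22} expresses the expected number of uses of a labeled subterm as a partial derivative, assuming adequacy only for plain probabilistic PCF ($\PPCF$). His proof simulates labels by coins. It involves an intermediate language with one random tape per label, three auxiliary machines, a bijection between tapes and their shuffles, and an identification of power series from their values at rational points.
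\end{itemize}

We show that Ehrhard's theorem needs no such simulation. Give each label $l$ a weight $r_l\in[0,1]$. The denotation of a program is the weighted sum of its successful executions of length less than $k$, plus a remainder. This remainder is nonnegative and monotone in the weights. When all weights are $1$, the labels disappear and adequacy says that it tends to $0$. It therefore tends to $0$ for all weights.

\subsection*{Contents}
Section~\ref{sec:pcs} recalls the model. Section~\ref{sec:time} proves the expectation formula, the main theorem, by the argument above. The only external results we use are the construction of the model~\cite{DE11} and its adequacy for terms without labels~\cite{EPT18}, both also assumed in~\cite{Ehr22}. In the main proof, adequacy is applied to a single term: the given program with its labels erased.

The other two sections are independent of that proof. They treat the second application of~\cite{Ehr22}, which concerns a tamed version of the contextual distance studied in~\cite{CDL17}. Section~\ref{sec:lip} proves the Lipschitz property of morphisms directly, where~\cite{Ehr22} uses local spaces, the Hahn--Banach theorem and a chain rule. Section~\ref{sec:obs} deduces the denotational bound on the tamed distance and proves the stronger syntactic bound conjectured in~\cite{Ehr22}, of which we know no earlier proof.

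The statements of Theorems~\ref{th:main} and~\ref{th:tamed}, and the Lipschitz constant of Theorem~\ref{th:lip}, are Ehrhard's. Our tools are classical. Lemma~\ref{lem:step} is the usual soundness property of the model~\cite{EPT18}, with one more case for labels. Iterating a one-step equation and examining the remainder is standard for Markov chains~\cite{KSK76}. Section~\ref{sec:lip} adapts the usual proof that bounded convex functions are locally Lipschitz~\cite{RV74}. Theorem~\ref{th:lin} rests on a perturbation argument for discounted chains, akin to the simulation lemma of~\cite{KS02}.

\subsection*{Notations}
Families of nonnegative reals indexed by a countable set $I$ are ordered pointwise, and $x\wedge y$ is their pointwise minimum. We write $\Base i$ for the $i$th basis vector and $\One$ for the constant family $1$. We set $\Pair x{x'}=\sum_ix_ix'_i$. For a finite multiset $\mu$ over $I$ we set $x^\mu=\prod_ix_i^{\mu(i)}$, with $0^0=1$. Substitution in terms is written $M\{N/x\}$.

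\section{Probabilistic coherence spaces}\label{sec:pcs}

We recall what we need from~\cite{DE11,EPT18}. For $P\subseteq\Rp^I$, let $P^\perp$ be the set of $x'\in\Rp^I$ such that $\Pair x{x'}\leq1$ for all $x\in P$. A \emph{probabilistic coherence space} $X$ consists of a countable set $|X|$ and a set $\Pc X=(\Pc X)^{\perp\perp}\subseteq\Rp^{|X|}$ on which each coordinate is bounded and not identically $0$. The norm
\[
\Norm x=\sup\{\Pair x{x'}\mid x'\in(\Pc X)^\perp\}
\]
is positively homogeneous, subadditive and monotone. It vanishes only at $0$, and $\Pc X=\{x\in\Rp^{|X|}\mid\Norm x\leq1\}$. Two examples are the space $1$, with $\Pc1=[0,1]$, and the space $\mathsf N$, for which $\Pc\mathsf N$ is the set of subprobability distributions on $\Nat$.

By a \emph{morphism} from $X$ to $Y$ we mean a morphism of the Kleisli category, that is, a power series
\begin{equation}\label{eq:series}
t(x)_b=\sum_\mu t_{\mu,b}\,x^\mu\qquad(b\in|Y|)
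\end{equation}
with coefficients $t_{\mu,b}\geq0$ which maps $\Pc X$ into $\Pc Y$. This category is cartesian closed and has least fixed point operators. Its function space $X\Rightarrow Y$ has the coefficient families of morphisms as the elements of $\Pc(X\Rightarrow Y)$. It is visible on~\eqref{eq:series} that $t(x)$ is \emph{monotone in $x$} and \emph{linear in $t$}.

\section{Labeled programs and their expected time}\label{sec:time}

\subsection{The language}
Fix a finite set $L$ of labels. Types are $\sigma,\tau::=\iota\mid\sigma\Rightarrow\tau$, and terms are
\begin{align*}
M,N,P::={}&x\mid\Num n\mid\Coin(q)\mid\Succ(M)\mid\Pred(M)\mid\If(M,N,P)\\
&\mid\Let(x,M,N)\mid(M)N\mid\lambda x^\sigma M\mid\Fix(M)\mid M^l
\end{align*}
with $n\in\Nat$, $q\in[0,1]\cap\mathbb Q$ and $l\in L$. Typing is that of PCF. Coins have type $\iota$, as do $x$ and $M$ in $\Let(x,M,N)$, and $M^l$ has the type of $M$. The terms of $\PPCF$ are those without labels, and $\Strip(M)$ is $M$ with its labels erased. We put $\Omega^\sigma=\Fix(\lambda x^\sigma x)$.

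A \emph{frame} $\varphi$ is either an argument frame $(\square)N$ or one of the four \emph{ground} frames below. A ground frame has a \emph{result} $\varphi_n$ for each $n\in\Nat$.
\[
\begin{array}{c|cccc}
\varphi&\Succ(\square)&\Pred(\square)&\If(\square,N,P)&\Let(x,\square,N)\\\hline
\varphi_n&\Num{n+1}&\Num{\max(n-1,0)}&N\text{ if }n=0,\text{ else }P&N\{\Num n/x\}
\end{array}
\]
We write $\varphi[M]$ for $\varphi$ with $M$ in its hole.

\subsubsection{Operational semantics}
A \emph{stack} $\pi$ is a finite list of frames. It determines a context by $\epsilon[M]=M$ and $(\varphi\cdot\pi)[M]=\pi[\varphi[M]]$. A \emph{state} is a pair $\Pair M\pi$ such that $\pi[M]$ is closed of type $\iota$. The transitions of the Krivine machine are the following.
\begin{align*}
\Pair{\varphi[M]}\pi&\to\Pair M{\varphi\cdot\pi}&&\text{(push)}\\
\Pair{\Num n}{\varphi\cdot\pi}&\to\Pair{\varphi_n}\pi&&\text{(pop, $\varphi$ ground)}\\
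\Pair{\lambda x^\sigma M}{(\square)N\cdot\pi}&\to\Pair{M\{N/x\}}\pi&&(\beta)\\
\Pair{\Fix(M)}\pi&\to\Pair M{(\square)\Fix(M)\cdot\pi}&&\text{(fix)}\\
\Pair{\Coin(q)}\pi&\to\Pair{\Num i}\pi&&\text{(coin, $i\in\{0,1\}$)}\\
\Pair{M^l}\pi&\to\Pair M\pi&&\text{(use of $l$)}
\end{align*}
The coin transitions have probabilities $q$ for $i=0$ and $1-q$ for $i=1$. The others have probability $1$. By typing, the only states without a transition are the $\Pair{\Num n}\epsilon$.

Let $\rho$ be a finite path of transitions. We write $\Len(\rho)$ for its length, $\Last(\rho)$ for its last state and $w(\rho)$ for the product of its probabilities. We write $\#\rho=(\#_l\rho)_{l\in L}$, where $\#_l\rho$ is the number of uses of $l$ in $\rho$. Let $\Path_k(s)$ be the finite set of paths of length $k$ from $s$. Let $\Run(s)$ be the set of \emph{successful} paths from $s$, those ending in $\Pair{\Num0}\epsilon$, and put
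\[
\Conv s=\sum_{\rho\in\Run(s)}w(\rho)\leq1 .
\]
A closed term $M$ of type $\iota$ stands for the state $\Pair M\epsilon$. When $\Conv M>0$, the expected number of uses of $l$ given success is
\begin{equation}\label{eq:expect}
\mathbb E(\#_l\mid M{\downarrow})=\frac1{\Conv M}\sum_{\rho\in\Run(M)}w(\rho)\,\#_l\rho\ \in[0,\infty].
\end{equation}
This is the quantity studied in~\cite{Ehr22}, where a successful path is named by its sequence of coin outcomes.

Labels do not affect success. Once the finitely many outermost labels of its term have been used, a state has the same transitions as its erasure, up to labels. So deleting labels and their uses is a bijection $\Run(M)\to\Run(\Strip(M))$ which preserves $w$, and
\begin{equation}\label{eq:strip}
\Conv M=\Conv{\Strip(M)} .
\end{equation}

\subsubsection{Denotational semantics}
Types are interpreted by $\Sem\iota=\mathsf N$ and $\Sem{\sigma\Rightarrow\tau}=\Sem\sigma\Rightarrow\Sem\tau$. A term of $\PPCF$ denotes a morphism, whose arguments are the values of its free variables. Variables, abstraction and application are interpreted by the cartesian closed structure, so $\beta$-reduction preserves denotations. The term $\Fix(M)$ denotes the least fixed point of $\Sem M$, so $\Sem{\Omega^\sigma}=0$. The remaining clauses, with the environment left implicit and $\varphi$ ground, are
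\begin{equation}\label{eq:sem}
\Sem{\Num n}=\Base n,\qquad
\Sem{\Coin(q)}=q\Base0+(1-q)\Base1,\qquad
\Sem{\varphi[M]}=\sum_{n\in\Nat}\Sem M_n\,\Sem{\varphi_n}.
\end{equation}
We quote the adequacy theorem in its machine form, as in~\cite{Ehr22}.

\begin{theorem}[Adequacy, \cite{EPT18}]\label{th:adequacy}
If $M$ is a closed term of type $\iota$ without labels, then $\Sem M_0=\Conv M$.
\end{theorem}

\subsection{Weighting the labels}
Take fresh variables $x_l$ of type $\iota$, for $l\in L$. Ehrhard's \emph{spying translation} into $\PPCF$ is given by
\[
\Spy(N^l)=\If(x_l,\Spy(N),\Omega^\sigma)\qquad\text{for $N$ of type $\sigma$,}
\]
and commutes with the other constructs. For $r\in[0,1]^L$, let $\Sem M^r$ be the value of $\Sem{\Spy(M)}$ when each $x_l$ is given the value $r_l\Base0$.

Since $\Spy$ also commutes with substitution, $\Sem\cdot^r$ obeys the same clauses as $\Sem\cdot$ and is preserved by $\beta$-reduction. The clause for $\If$ gives in addition
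\begin{equation}\label{eq:label}
\Sem{N^l}^r=r_l\,\Sem N^r .
\end{equation}
In particular $\Sem M^{\One}=\Sem{\Strip(M)}$.

For a state $s=\Pair M\pi$, define $V_s:[0,1]^L\to[0,1]$ by
\[
V_s(r)=\bigl(\Sem{\pi[M]}^r\bigr)_0 .
\]
This function is monotone, because morphisms are. Notice that $V_M(r)=\Sem{\Spy(M)}\bigl((r_l\Base0)_{l\in L}\bigr)_0$ is the function which is differentiated in~\cite{Ehr22}.

\begin{lemma}\label{lem:step}
If $s=\Pair{\Num0}\epsilon$ then $V_s(r)=1$. For every other state,
\[
V_s(r)=\sum_{\rho\in\Path_1(s)}w(\rho)\,r^{\#\rho}\,V_{\Last(\rho)}(r).
\]
\end{lemma}

\begin{proof}
If $s=\Pair{\Num n}\epsilon$, then $V_s(r)=(\Base n)_0$ and there is no transition, so the claim holds.

A push does not change the term $\pi[M]$. The rules pop, $\beta$ and fix replace a subterm by one with the same denotation: $\varphi[\Num n]$ by $\varphi_n$, $(\lambda x^\sigma M)N$ by $M\{N/x\}$, and $\Fix(M)$ by $(M)\Fix(M)$.

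Finally, each frame acts linearly on the denotation of the term in its hole, by~\eqref{eq:series} for argument frames and by~\eqref{eq:sem} for ground frames. Hence $V_{\Pair M\pi}(r)$ is a linear function of $\Sem M^r$. The cases of a coin and of a label follow, by~\eqref{eq:sem} and~\eqref{eq:label} respectively.
\end{proof}

\subsection{The expectation formula}
Derivatives at $\One$ are taken from the left and may be infinite.

\begin{theorem}\label{th:main}
Let $M$ be a closed labeled term of type $\iota$. For all $r\in[0,1]^L$,
\begin{equation}\label{eq:gen}
V_M(r)=\sum_{\rho\in\Run(M)}w(\rho)\,r^{\#\rho}.
\end{equation}
Consequently, if $\Conv M>0$, then for every $l\in L$
\[
\mathbb E(\#_l\mid M{\downarrow})=\frac{\partial V_M}{\partial r_l}(\One)\Big/\Sem{\Strip(M)}_0\ \in[0,\infty].
\]
\end{theorem}

\begin{proof}
Applying Lemma~\ref{lem:step} $k$ times gives $V_M=G_k+R_k$, where
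\[
G_k(r)=\sum_{\substack{\rho\in\Run(M)\\\Len(\rho)<k}}w(\rho)\,r^{\#\rho},
\qquad
R_k(r)=\sum_{\rho\in\Path_k(M)}w(\rho)\,r^{\#\rho}\,V_{\Last(\rho)}(r).
\]
Every factor in $R_k$ is nonnegative and monotone in $r$. Therefore
\[
0\leq R_k(r)\leq R_k(\One)=\Sem{\Strip(M)}_0-G_k(\One).
\]
As $k\to\infty$, $G_k(\One)$ tends to $\Conv M$, which equals $\Sem{\Strip(M)}_0$ by~\eqref{eq:strip} and Theorem~\ref{th:adequacy}. So $R_k(r)\to0$, which proves~\eqref{eq:gen}.

For $0<h\leq1$, Equation~\eqref{eq:gen} gives
\[
\frac{V_M(\One)-V_M(\One-h\Base l)}h=\sum_{\rho\in\Run(M)}w(\rho)\sum_{0\leq j<\#_l\rho}(1-h)^j .
\]
By monotone convergence, this tends to $\sum_\rho w(\rho)\,\#_l\rho$ as $h$ decreases to $0$. Divide by $\Sem{\Strip(M)}_0=\Conv M$ and compare with~\eqref{eq:expect}.
\end{proof}

\begin{remark}
By~\eqref{eq:gen}, the coefficient of $r^\mu$ in $V_M$ is the probability of succeeding with label count $\mu$. The derivative above is thus also the termwise derivative of this series at $\One$. The proof did not use the analyticity of $V_M$, which it recovers as a consequence.
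\end{remark}

\section{The Lipschitz property without differentials}\label{sec:lip}

The distance considered in~\cite{Ehr22} on $\Pc X$ is
\[
\Dist_X(x,y)=\Norm{x-x\wedge y}+\Norm{y-x\wedge y}.
\]
As in that paper, we restrict a morphism to the half-line from $x\wedge y$ through $x$. We then go along this half-line as far as the triangle inequality allows, which makes it unnecessary to differentiate.

\begin{theorem}\label{th:lip}
Let $t$ be a morphism from $X$ to $1$, let $p\in[0,1)$, and let $x,y\in\Pc X$ have norm at most $p$. With $\delta=\Norm{x-x\wedge y}$, we have
\begin{equation}\label{eq:lip}
t(x)-t(y)\leq\frac\delta{1-p+\delta}.
\end{equation}
In particular $|t(x)-t(y)|\leq\Dist_X(x,y)/(1-p)$.
\end{theorem}

\begin{proof}
Let $z=x\wedge y$. If $\delta=0$, then $x\leq y$ and $t(x)\leq t(y)$. Otherwise put $\lambda=\delta/(1-p+\delta)$ and $u=(x-z)/\lambda$. The point
\[
z+u=x+\frac{1-p}\delta\,(x-z)
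\]
has norm at most $p+(1-p)$, so it belongs to $\Pc X$. Since $z,u\geq0$, expanding~\eqref{eq:series} gives $t(z+\theta u)=\sum_nc_n\theta^n$ for $\theta\in[0,1]$, with $c_n\geq0$ and $\sum_nc_n=t(z+u)\leq1$. As $z\leq y$ and $x=z+\lambda u$,
\[
t(x)-t(y)\leq t(x)-t(z)=\sum_{n\geq1}c_n\lambda^n\leq\lambda .
\]
The last assertion follows from $\lambda\leq\Dist_X(x,y)/(1-p)$ and symmetry.
\end{proof}

\section{Application to the tamed observational distance}\label{sec:obs}

In this section terms have no labels, $p\in[0,1)$ is rational, and $M,M'$ are closed terms of type $\sigma$. For $N$ of type $\sigma$, put $N_p=\If(\Coin(p),N,\Omega^\sigma)$. For $C$ closed of type $\sigma\Rightarrow\iota$, put $C^{\langle p\rangle}=\lambda z^\sigma\,(C)z_p$. The \emph{tamed} and \emph{linear} observational distances of~\cite{Ehr22} are
\begin{align*}
\Dtame(M,M')&=\sup_C\bigl|\Conv{(C^{\langle p\rangle})M}-\Conv{(C^{\langle p\rangle})M'}\bigr|,\\
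\Dlin(M,M')&=\sup_\pi\bigl|\Conv{\Pair M\pi}-\Conv{\Pair{M'}\pi}\bigr|,
\end{align*}
where $\pi$ ranges over the closed stacks accepting a term of type $\sigma$.

\begin{theorem}\label{th:tamed}
$\Dtame(M,M')\leq\dfrac p{1-p}\,\Dist_{\Sem\sigma}(\Sem M,\Sem{M'})$.
\end{theorem}

\begin{proof}
Fix $C$ and let $t(x)=\Sem C(x)_0$. By adequacy, the two probabilities to be compared are $t(p\Sem M)$ and $t(p\Sem{M'})$. These two arguments have norm at most $p$ and are at distance $p\,\Dist_{\Sem\sigma}(\Sem M,\Sem{M'})$. Apply Theorem~\ref{th:lip}.
\end{proof}

Ehrhard observes that $\Dlin$ is bounded by the denotational distance, and conjectures the following stronger inequality~\cite[Section~4]{Ehr22}. The obstacle he points out is that the executions with $M$ and with $M'$ pass through different stacks. We avoid it by keeping the tested term as a variable and taking a supremum over all states.

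\begin{theorem}\label{th:lin}
$\Dtame(M,M')\leq\dfrac p{1-p}\,\Dlin(M,M')$.
\end{theorem}

\begin{proof}
Allow states $s$ to contain one free variable $z$ of type $\sigma$. They follow the same rules, and a state $\Pair z\pi$, which we name a \emph{call}, has no transition. Put
\[
A(s)=\Conv{s\{M_p/z\}},\qquad A'(s)=\Conv{s\{M'_p/z\}},\qquad
D=\sup_s|A(s)-A'(s)|\leq1 .
\]
If $s$ is not a call, its transitions correspond exactly to those of $s\{M_p/z\}$, and to those of $s\{M'_p/z\}$. Cutting successful paths at the first call, if there is one, we get for every $s$
\[
A(s)=\sum_{\rho\in\Run(s)}w(\rho)+\sum_{\rho\text{ from $s$ to a call}}w(\rho)\,A(\Last(\rho)),
\]
and the same formula for $A'$, with the same paths. No path of the second sum extends another, so their probabilities add up to at most $1$. Hence $D$ is also the supremum of $|A-A'|$ over calls.

Let $s=\Pair z\pi$ be a call. The term $M_p$ continues as $M$ with probability $p$ and loops otherwise. So $A(s)=pA\Pair M\pi$, and likewise $A'(s)=pA'\Pair{M'}\pi$. Therefore
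\begin{align*}
|A(s)-A'(s)|&\leq p\,\bigl|A\Pair M\pi-A\Pair{M'}\pi\bigr|+p\,\bigl|A\Pair{M'}\pi-A'\Pair{M'}\pi\bigr|\\
&\leq p\,\Dlin(M,M')+pD,
\end{align*}
because the first difference tests $M$ and $M'$ against the same closed stack $\pi\{M_p/z\}$. It follows that $D\leq\frac p{1-p}\Dlin(M,M')$.

Finally, $\Pair{(C^{\langle p\rangle})M}\epsilon$ reaches $\Pair{(C)z}\epsilon\{M_p/z\}$ in two deterministic steps, and similarly for $M'$. Thus $\Dtame(M,M')\leq D$.
\end{proof}

\begin{example}
Take $M=\Coin(q)$ with $q>0$, $M'=\Coin(0)$ and
\[
C=\Fix\bigl(\lambda f^{\iota\Rightarrow\iota}\,\lambda x^\iota\,\If(x,\Num0,(f)x)\bigr).
\]
A stack $\pi$ separates $M$ from $M'$ by $q\,|\Conv{\Pair{\Num0}\pi}-\Conv{\Pair{\Num1}\pi}|$, so $\Dlin(M,M')=q$. The term $(C^{\langle p\rangle})M'$ never succeeds, whereas
\[
\Conv{(C^{\langle p\rangle})M}=pq\sum_{k\geq0}\bigl(p(1-q)\bigr)^k=\frac{pq}{1-p+pq}.
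\]
Letting $q$ tend to $0$ shows that the constant of Theorem~\ref{th:lin} is optimal. The same example gives equality in~\eqref{eq:lip}, with $x=p\Sem M$, $y=p\Sem{M'}$ and $\delta=pq$.
\end{example}

\section{Conclusion}

The proofs of Theorems~\ref{th:main} and~\ref{th:lip} both control a nonnegative quantity by its value at a larger point, where a bound is already available. For the expectation formula, that point is $r=\One$ and the bound is ordinary adequacy. For the Lipschitz property, it is a point of the unit ball further along a half-line, and the bound is $t\leq1$. Differentiation is needed only in the last step of Theorem~\ref{th:main}, to extract a mean from a generating function.

\end{document}
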